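\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\na}{na}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Proximinality and lineability prescribed independently]{Proximinality of subspaces and lineability of norm-attaining functionals can be prescribed independently}
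\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $1\leq n\leq m<\infty$, we renorm $c_0$ so that the proximinal subspaces of codimension $n$ are dense but there is none of codimension $n+1$, while the $m$-dimensional spaces of norm-attaining functionals are dense but there is none of dimension $m+1$. We also allow $m=\infty$, and then the norm-attaining functionals are exactly those of the supremum norm. In particular, a Banach space whose norm-attaining functionals form a vector space may have no proximinal subspace of codimension two. Finally, we determine all the possible joint values of the largest codimension of a strongly proximinal subspace, the largest codimension of a proximinal subspace, and the largest dimension of a space of norm-attaining functionals. All of them occur for renormings of any separable space containing $c_0$.
\end{abstract}

\subjclass[2020]{Primary 46B04; Secondary 46B03, 46B20, 41A65}
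\keywords{Norm-attaining functionals, proximinal subspaces, lineability, renormings}

\maketitle

\section{Introduction}

A closed subspace $Y$ of a Banach space $X$ is \emph{proximinal} if each point of $X$ has a nearest point in $Y$. The following question goes back to I.~Singer \cite[Problem~2.1]{Singer}:
\begin{verse}
Must an infinite-dimensional Banach space have a proximinal subspace of codimension two?
\end{verse}
If $Y$ is proximinal and of finite codimension, then $Y^\perp$ lies in the set $\NA(X)$ of norm-attaining functionals. This leads to a weaker question, due to G.~Godefroy \cite[Problem~III]{Godefroy}:
\begin{verse}
Must $\NA(X)$ contain a two-dimensional subspace?
\end{verse}
C.~Read \cite{Read} settled the first question with a renorming of $c_0$, and M.~Rmoutil \cite{Rmoutil} proved that the same space is a counterexample to the second one. V.~Kadets, G.~L\'opez, M.~Mart\'{\i}n and D.~Werner \cite{KLMW} found such norms on all subspaces of $\ell_\infty$ containing $c_0$. More recently, Mart\'{\i}n \cite{Martin-trivial} obtained a renorming of $c_0$ for which $\NA(X)$ meets each plane in at most two lines.

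It is convenient to measure both properties with numbers in $\N\cup\{\infty\}$. Let $\pr(X)$ be the supremum of the finite codimensions of proximinal subspaces of $X$. Let $\na(X)$ be the supremum of the finite dimensions of subspaces contained in $\NA(X)$. Then $1\leq \pr(X)\leq \na(X)$. Our starting point is Mart\'{\i}n's theorem \cite[Theorem~2.1]{Martin}, which gives, for each $n\in\N$, a renorming of $c_0$ with $\pr(X)=\na(X)=n$.

That theorem leaves two matters open. First, its bound on $\pr(X)$ is deduced from the bound on $\na(X)$, so it cannot separate the two numbers. It is known that a particular subspace $Y$ may fail to be proximinal although $Y^\perp\subset\NA(X)$; see \cite{Indumathi} and \cite[Section~5]{Rmoutil}. But we know of no previous space with $\pr(X)<\na(X)$. Second, the examples of \cite{Martin} are sums of $n$ spaces with $\na=1$, and a subspace of $\NA(X)$ has projections of dimension at most one on the $n$ factors. For $n\geq2$, such $n$-dimensional subspaces are nowhere dense, in contrast with the Bishop--Phelps theorem for $n=1$.

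In Section~\ref{sec:main} we deal with both matters at once. For all $n\leq m\leq\infty$ with $n$ finite, we give an almost isometric renorming of $c_0$ with $\pr(X)=n$ and $\na(X)=m$, in which the extremal subspaces are dense. The density is new also for $n=m\geq 2$.

For $m=\infty$ we obtain $\NA(X)=\NA(c_0)$, and the finite-codimensional proximinal subspaces of $X$ are exactly those of $c_0$ whose codimension is at most $n$. Thus the Bishop--Phelps theorem holds in $X$ up to codimension $n$, and in codimension $n+1$ there is no proximinal subspace at all. By comparison, in $c_0$ and in all its closed subspaces, a finite-codimensional $Y$ is proximinal as soon as $Y^\perp$ consists of norm-attaining functionals \cite{GI-c0}.

Section~\ref{sec:strong} is about strong proximinality \cite{GI-strong}. A proximinal subspace $Y$ is \emph{strongly proximinal} if, for each $x\in X$, the distance from $y\in Y$ to the set of nearest points of $x$ tends to zero as $\|x-y\|\to\dist(x,Y)$. Let $\spr(X)\geq0$ be the supremum of the finite codimensions of such subspaces. Spaces with $\spr(X)=k$ and $\pr(X)=\na(X)=n$ are constructed in \cite[Theorem~3.5]{Martin} for $1\leq k<n<\infty$, and the case $k=n$ is asked there as Problems~3.4 and~3.6. We prove that the only relations among the three numbers are the trivial ones,
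$$
0\leq\spr(X)\leq \pr(X)\leq \na(X)\leq\infty,\qquad \pr(X)\geq1,
$$
and that this remains true among the renormings of any separable space containing $c_0$. Section~\ref{sec:final} contains an example with $\pr(X)=\infty$ and some comments on what our results do not cover.

We use several earlier ideas. Proximinality is destroyed, as in \cite[Section~5]{Rmoutil}, by deleting non-exposed points from a finite-dimensional image of the unit ball. The difficulty here is to do so for all images of the forbidden dimensions, and for no other image, without changing $\NA(X)$. To reduce $\NA(X)$ we play the finitely supported functionals against the identity theorem for analytic functions, an idea taken from \cite{KLMW}, although our construction is different. Adding an ellipsoid to a ball without changing its norm-attaining functionals comes from \cite{DGS}.

\subsection{Notation and terminology}

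All spaces are real, and $B_X$ is the closed unit ball of $X$. We write $(e_l)$ for the unit vector basis of $c_0$ or $\ell_2$, and $c_{00}\subset\ell_1=c_0^*$ for the finitely supported functionals, so $\NA(c_0)=c_{00}$. We put $t_+=\max\{t,0\}$. For a non-empty bounded set $A\subset X$, its support function is $h_A(f)=\sup f(A)$, and $\NA(A)$ is the set of those $f\in X^*$ which attain this supremum. A family of $d$-dimensional subspaces of $X^*$ is \emph{dense} if the bases of its members form a norm dense subset of $(X^*)^d$.

For a finite-dimensional subspace $E\subset X^*$, let $T_E\colon X\to E^*$ be the evaluation map. We use two elementary facts repeatedly.

\begin{itemize}
\item[(F1)] A closed subspace $Y$ of finite codimension is proximinal if and only if $T_{Y^\perp}(B_X)$ is closed \cite[Lemma~3.1]{Rmoutil}. For $A$ convex and symmetric and $E=\R f$, the set $T_E(A)$ is closed if and only if $f\in\NA(A)$.
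\item[(F2)] Each ordered basis $(f^1,\dots,f^d)$ of $E$ defines a lexicographic order on $E^*$, compatible with addition. A non-empty bounded convex subset of $E^*$ is closed if and only if it contains the maximum of its closure for each of these orders.
\end{itemize}
To see (F2), take successive supporting hyperplanes at an extreme point of the closure. This exhibits the point as a lexicographic maximum, and a compact convex set in $E^*$ is the convex hull of its extreme points.

\section{The dense $n$-by-$m$ version of Read's and Rmoutil's examples}\label{sec:main}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $1\leq n<\infty$, $n\leq m\leq\infty$ and $0<\varepsilon\leq1$. There is a norm on $c_0$ with $\|x\|\leq\|x\|_\infty\leq(1+\varepsilon)\|x\|$ such that $X=(c_0,\|\cdot\|)$ has the following properties.
\begin{itemize}
\item[(a)] The annihilators of the proximinal subspaces of codimension $n$ form a dense family.
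\item[(b)] No subspace of finite codimension greater than $n$ is proximinal.
\item[(c)] If $m<\infty$, the $m$-dimensional subspaces contained in $\NA(X)$ form a dense family, and $\NA(X)$ contains no subspace of dimension $m+1$.
\item[(d)] If $m=\infty$, then $\NA(X)=c_{00}$. A closed subspace $Y$ of finite codimension is then proximinal if and only if $Y^\perp\subset c_{00}$ and $\dim Y^\perp\leq n$.
\end{itemize}
Moreover, $X^*$ is strictly convex, so $X$ is smooth, and all slices of $B_X$ have diameter at least $2/(1+\varepsilon)$.
\end{theorem}

The unit ball will be a sum of two convex sets. One of them controls proximinality and the other controls norm attainment. The first lemma allows us to study them separately.

\begin{lemma}\label{lem:sum}
Let $X=X_1\oplus\dots\oplus X_r$ be a topological direct sum and let $L\subset X$ be weakly compact. Let $A_i\subset X_i+L$ be non-empty, bounded, closed and convex. Then $A=A_1+\dots+A_r$ is closed and $\NA(A)=\bigcap_i\NA(A_i)$. For a finite-dimensional $E\subset X^*$, the set $T_E(A)$ is closed if and only if all the sets $T_E(A_i)$ are closed.
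\end{lemma}

\begin{proof}
Suppose that $\sum_i a_i^s\to x$, where $a_i^s=x_i^s+v_i^s\in A_i$, $x_i^s\in X_i$ and $v_i^s\in L$. Along a subsequence, each $(v_i^s)_s$ converges weakly. Then so does $\sum_i x_i^s$ and, by projecting, each $(x_i^s)_s$. Hence each $(a_i^s)_s$ has a weak limit in $A_i$, and $x\in A$. The formula for $\NA(A)$ is immediate.

If all the $T_E(A_i)$ are closed, their sum is compact. Conversely, suppose that $T_E(A)$ is closed. Fix an ordered basis of $E$ and let $p_i$ be the maximum of $\overline{T_E(A_i)}$. Then $\sum_i p_i\in T_E(A)$, so $\sum_i p_i=\sum_i q_i$ with $q_i\in T_E(A_i)$. Since $q_i\leq p_i$ for all $i$, we get $q_i=p_i$. Now apply (F2).
\end{proof}

\subsection{Prescribing the proximinal subspaces}

For a finite-dimensional subspace $E\subset c_{00}$, put
$$
\pi(E)=\{\max\supp f\colon f\in E\setminus\{0\}\}.
$$
By Gaussian elimination, $\pi(E)$ has exactly $\dim E$ elements.

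\begin{proposition}\label{prop:A}
Let $\F$ be a family of finite subsets of $\N$ which contains all singletons and is closed under taking subsets. Let $0<\delta\leq1$. There is a closed convex symmetric set $B$ with $B_{c_0}\subset B\subset(1+2\delta)B_{c_0}$ such that:
\begin{itemize}
\item[(a)] if $b\in B$ and $0<\eta<1$, then $b\pm\eta e_l\in B$ for all large $l$;
\item[(b)] for a finite-dimensional $E\subset c_{00}$, the set $T_E(B)$ is closed if and only if $\pi(E)\in\F$;
\item[(c)] $\NA(B)=c_{00}$, and $h_B$ is a strictly convex norm.
\end{itemize}
\end{proposition}

Here is the plan. We first build a convex set of bounded sequences in which a lexicographic maximizer for $E$ keeps a record of the set $\pi(E)$. When the record is not in $\F$, the defining inequalities force infinitely many coordinates to stay away from zero, so the maximizer is lost on intersecting with $c_0$.

Let $\mathcal Y$ be the set of sequences $y=(y^j)_{j\geq1}$ such that $y^j\in B_{\ell_2}$ and $y^j_i=0$ for $i<j$. It is convex and symmetric, and it is compact and metrizable for coordinatewise convergence. We work in $\Omega=\R^\N\times\mathcal Y$ with the product topology. For $u=(x,y)\in\Omega$ we put
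$$
\tau_j(u)=1-|y^j_j|,\qquad \Phi(u)=x+\delta\sum_{j\geq1}2^{-j}y^j.
$$
Each coordinate of $\Phi$ is continuous, and the series defines an element of $B_{\ell_2}$.

Let $\mathcal G$ be the family of finite subsets of $\N$ which are not in $\F$. Its members have at least two elements. Choose pairwise disjoint infinite sets
$$
L_I\subset\{l\in\N\colon l\geq4,\ l>\max I\}\qquad(I\in\mathcal G).
$$
We define functions $\lambda_l$, $a_l$, $\mu_l$ on $\Omega$ by recursion, starting with $\mu_0=0$. If $l$ belongs to no $L_I$, put $\lambda_l=-1$. If $l\in L_I$, write $k=\min I$ and $i=\max I$, and put $\lambda_l=\max\{-1,\Theta_l\}$, where
\begin{equation}\label{eq:Theta}
\begin{split}
\Theta_l(u)={}&\frac14+l\Bigl(|x_i|-1-\sum_{j\in I\setminus\{k\}}\tau_j(u)\Bigr)\\
&-l^2\bigl(1-\mu_{k-1}(u)-a_k(u)^2\bigr)-\bigl(2-l\,a_k(u)\bigr)_+^2.
\end{split}
\end{equation}
In both cases, put
$$
a_l(u)=\delta^{-1}\bigl(x_l+\lambda_l(-u)\bigr)_+,\qquad
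\mu_l(u)=\mu_{l-1}(u)+a_l(u)^2+a_l(-u)^2.
$$
Thus $a_l(u)=a_l(-u)=0$ if and only if $\lambda_l(u)\leq x_l\leq-\lambda_l(-u)$.

The function $t\mapsto t^2-(2-t)_+^2$ is convex and increasing. By induction, all of $\lambda_l$, $a_l$, $\mu_l$ are therefore convex and continuous, and $\mu_l$ is even. The function $\lambda_l$ depends only on $x_j$ and $\tau_j(u)$ for $j<l$. The functions $a_l$ and $\mu_l$ depend only on these and on $x_l$.

\begin{lemma}\label{lem:bounds}
Suppose that $\mu_{l-1}(u)\leq1$.
\begin{itemize}
\item[(a)] $\lambda_l(u)\leq1/2$.
\item[(b)] If $l\in L_I$ and $\lambda_l(u)>-1$, then $a_{\min I}(u)>0$ and $|x_{\max I}|>1-2/l$.
\item[(c)] At least one of $\lambda_l(u)$, $\lambda_l(-u)$ equals $-1$, and $a_l(u)a_l(-u)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $l\in L_I$, with $k$ and $i$ as in \eqref{eq:Theta}, and put $\rho=(1-\mu_k(u))^{1/2}$. Since $\lambda_i\geq-1$ and $k<i<l$, we have
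$$
|x_i|-1\leq\max\{a_i(u),a_i(-u)\}\leq\rho.
$$
Also $1-\mu_{k-1}(u)-a_k(u)^2\geq\rho^2$, and $l\rho-l^2\rho^2\leq1/4$. Hence
$$
\Theta_l(u)\leq\tfrac12-\bigl(2-l\,a_k(u)\bigr)_+^2
\qquad\text{and}\qquad
\Theta_l(u)\leq\tfrac14+l(|x_i|-1).
$$
These inequalities give (a) and (b).

We prove (c) by induction on $l$. If $l\in L_I$, one of $a_k(\pm u)$ vanishes by the induction hypothesis, so one of $\lambda_l(\pm u)$ equals $-1$ by (b). For other $l$ this is trivial. By (a), the numbers $x_l+\lambda_l(-u)$ and $-x_l+\lambda_l(u)$ then have negative sum, so they are not both positive.
\end{proof}

Now define
$$
K=\{u\in\Omega\colon\mu_l(u)\leq1\text{ for all }l\},\qquad
C=\{(x,y)\in K\colon x\in c_0\},\qquad B=\Phi(C).
$$
These sets are convex and symmetric. We have $|x_l|\leq1+\delta$ on $K$, so $K$ is compact. If $\|x\|_\infty\leq1$, induction and Lemma~\ref{lem:bounds}.b give $a_l(\pm u)=0$ for all $l$. In particular, $\mu_l(0)=0$ and $B_{c_0}\subset B\subset(1+2\delta)B_{c_0}$.

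The set $B$ is closed. Indeed, let $\Phi(u_s)\to b\in c_0$ with $u_s\in C$, and let $u=(x,y)\in K$ be a cluster point of $(u_s)$. Then $\Phi(u)=b$, which forces $x\in c_0$.

Suppose that $u\in\Omega$ satisfies $\mu_N(u)\leq1$. We define its \emph{$N$-completion} by keeping $y$ and $x_1,\dots,x_N$, and redefining $x_l$ successively for $l>N$. For the point being constructed, we take $x_l=1/2$ if $\lambda_l(u)>-1$, $x_l=-1/2$ if $\lambda_l(-u)>-1$, and $x_l=0$ otherwise. By Lemma~\ref{lem:bounds}, this makes sense and gives $a_l(\pm u)=0$ for $l>N$. So the completion belongs to $K$, and the first $N$ coordinates of $\Phi(u)$ are not altered.

We say that $u\in K$ is \emph{blocked by} $I\in\mathcal G$ if, with $k=\min I$ and $i=\max I$,
$$
\mu_{k-1}(u)<1=\mu_k(u),\qquad \tau_j(u)=0\ \text{ for } j\in I\setminus\{k\},\qquad |x_i|=1.
$$
This condition is the same for $u$ and for $-u$.

\begin{lemma}\label{lem:blocked}
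Let $u=(x,y)\in K$.
\begin{itemize}
\item[(a)] If $u\in C$, then no set blocks $u$, and $\lambda_l(\pm u)=-1$ for all large $l$.
\item[(b)] If no $I\in\mathcal G$ with $\max I\leq N$ blocks $u$, then the $N$-completion of $u$ belongs to $C$.
\item[(c)] $C$ is dense in $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $I\in\mathcal G$, with $k$ and $i$ as above. Suppose first that $I$ blocks $u$. After a change of sign we may assume that $a_k(u)>0$, and so $a_k(-u)=0$. Then $\lambda_l(u)=1/4$ for all large $l\in L_I$. Since $\mu_k(u)=1$, we have $a_l(-u)=0$ for these $l$, that is, $x_l\geq1/4$. Hence $u\notin C$.

Suppose next that $I$ does not block $u$. We claim that $\lambda_l(u)=-1$ for all large $l\in L_I$. If $a_k(u)=0$, this follows from Lemma~\ref{lem:bounds}.b. If $a_k(u)>0$, then $\mu_{k-1}(u)<1$ and the coefficient of $-l^2$ in \eqref{eq:Theta} is $1-\mu_k(u)$. When this coefficient is positive, $\Theta_l(u)\to-\infty$. When it is zero, we have $|x_i|\leq1$. The coefficient of $l$ is then negative, because $I$ does not block $u$, and again $\Theta_l(u)\to-\infty$. The claim also applies to $-u$.

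Now assume that $|x_l|\leq1/2$ for $l>N$ and that no $I$ with $\max I\leq N$ blocks $u$. If $\max I>N$, then $\lambda_l(\pm u)=-1$ for every $l\in L_I$ by Lemma~\ref{lem:bounds}.b. The other sets $I$ are finitely many, and the claim applies to them. So $\lambda_l(\pm u)=-1$ for all large $l$. This completes the proof of (a).

The same conclusion holds for the completion in (b), since completing does not affect blocking by sets with $\max I\leq N$. The first component of the completion is therefore finitely supported, which gives (b).

For (c), let $0<t<1$. Then $\mu_l(tu)\leq t$ for all $l$, so no set blocks $tu$. Its $N$-completions lie in $C$ and converge to $tu$.
\end{proof}

We turn to lexicographic maximizers. Let $f^1,\dots,f^d$ be non-zero elements of $c_{00}$ and put $j_r=\max\supp f^r$. Let $F_0=K$, and let $F_r$ be the set where $f^r\circ\Phi$ attains its maximum over $F_{r-1}$. These sets are non-empty, compact and convex.

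\begin{lemma}\label{lem:faces}
With this notation, the following hold.
\begin{itemize}
\item[(a)] Every $u\in F_1$ satisfies $\mu_{j_1-1}(u)<1=\mu_{j_1}(u)$. For each $k$, the functions $u\mapsto a_k(u)$ and $u\mapsto a_k(-u)$ are constant on $F_1$.
\item[(b)] If $u\in F_d$, $j\leq\max_r j_r$ and $\tau_j(u)=0$, then $j\in\{j_1,\dots,j_d\}$.
\item[(c)] If $j_r>j_s$ for all $s<r$, then $\tau_{j_r}=0$ on $F_r$.
\end{itemize}
\end{lemma}

\begin{proof}
(a). Write $f=f^1$ and $j=j_1$. By symmetry we may assume that $f_j>0$. Let $u\in F_1$. If $\mu_j(u)<1$, we can increase $x_j$ a little and take the $j$-completion. This increases $f\circ\Phi$, which is impossible. So $\mu_j(u)=1$.

Suppose that $\mu_{j-1}(u)=1$, so that $a_j(\pm u)=0$. For $0<t<1$, consider
$$
v=(1-t)u+\delta\sqrt t\,(e_j,0).
$$
By convexity, $\mu_{j-1}(v)\leq1-t$ and $a_j(\pm(1-t)u)=0$. Hence $a_j(v)\leq\sqrt t$ and $a_j(-v)=0$, so $\mu_j(v)\leq1$. At the $j$-completion of $v$, the function $f\circ\Phi$ takes the value $(1-t)f(\Phi u)+\delta\sqrt t\,f_j$. For small $t$ this exceeds $f(\Phi u)$, a contradiction.

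For $u\in F_1$, the vector $\alpha(u)=(a_k(u),a_k(-u))_{k\geq1}$ has non-negative coordinates and Euclidean norm one. For $u,v\in F_1$, we have $\alpha(\frac{u+v}2)\leq\frac12(\alpha(u)+\alpha(v))$ coordinatewise. The strict convexity of the Euclidean norm gives $\alpha(u)=\alpha(v)$.

(b). We have $y^j=\pm e_j$. Let $r$ be the first index with $j_r\geq j$, and suppose that $j_r>j$. Replace $y^j$ by $\sqrt{1-t^2}\,y^j+te_{j_r}$, where $t$ is small and has the sign of $f^r_{j_r}$. This increases $\tau_j$ and changes neither $x$ nor the other functions $\tau_{j'}$. By induction on $l$, none of $\lambda_l(\pm u)$, $a_l(\pm u)$, $\mu_l(u)$ increases, so the new point is in $K$.

For $s<r$, the support of $f^s$ lies below $j$, so the value of $f^s\circ\Phi$ is unchanged. The new point is therefore in $F_{r-1}$. But $f^r\circ\Phi$ has increased by $\delta2^{-j}\bigl(tf^r_{j_r}+O(t^2)\bigr)>0$. This contradiction shows that $j_r=j$.

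(c). Write $j=j_r$ and let $u\in F_r$. Replace $y^j$ by $\sign(f^r_j)e_j$, which does not change $\mu_j$, and take the $j$-completion. The new point is in $F_{r-1}$, and $f^r\circ\Phi$ has changed by $\delta2^{-j}(|f^r_j|-f^r_jy^j_j)$. By maximality, $|y^j_j|=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
(a). Let $b=\Phi(u)$ with $u=(x,y)\in C$. By Lemma~\ref{lem:blocked}.a, all large $p$ satisfy $\lambda_p(\pm u)=-1$ and $|x_p|+\eta\leq1-2/p$. Fix such a $p$ and let $v=(x+te_p,y)$ with $|t|=\eta$. We check by induction on $l$ that
$$
\lambda_l(\pm v)=\lambda_l(\pm u)\qquad\text{and}\qquad a_l(\pm v)=a_l(\pm u).
$$
For $l<p$ this is clear. For $l=p$, the values are $-1$ and $0$ at both points. Let $l>p$. If $l\in L_I$ with $\max I=p$, then $\lambda_l(\pm v)=\lambda_l(\pm u)=-1$ by Lemma~\ref{lem:bounds}.b. Otherwise, $\lambda_l$ involves only quantities which agree at the two points. In both cases the equality for $a_l$ follows. Hence $v\in C$ and $b+te_p\in B$.

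(b). Let $E\subset c_{00}$ have dimension $d\geq1$. The map $T_E$ makes sense on $\R^\N$, and $\overline{T_E(B)}=T_E\Phi(K)$ by Lemma~\ref{lem:blocked}.c. For an ordered basis $(f^1,\dots,f^d)$ of $E$, the set $F_d$ consists of the points of $K$ which are mapped to the lexicographic maximum of $T_E\Phi(K)$. By (F2), $T_E(B)$ is closed if and only if $F_d\cap C\neq\emptyset$ for every ordered basis.

Suppose that $\pi(E)\in\F$. Fix an ordered basis and $u\in F_d$, and let $N=\max\pi(E)=\max_r j_r$. If $I\in\mathcal G$ blocks $u$ and $\max I\leq N$, then $\min I=j_1$ by Lemma~\ref{lem:faces}.a. The other elements of $I$ are among the $j_r$ by Lemma~\ref{lem:faces}.b. So $I\subset\pi(E)$, which is impossible since $I\notin\F$. By Lemma~\ref{lem:blocked}.b, the $N$-completion of $u$ lies in $F_d\cap C$.

Suppose now that $\pi(E)\in\mathcal G$, so $d\geq2$. Choose a basis with $j_1<\dots<j_d$, and put $i=j_d$. We claim that one of the functions $u\mapsto\lambda_i(u)$ and $u\mapsto\lambda_i(-u)$ is identically $-1$ on $F_1$. This is trivial unless $i\in L_{I'}$ for some $I'$. In that case, one of the two constant functions $a_{\min I'}(\pm u)$ vanishes on $F_1$, and Lemma~\ref{lem:bounds}.b applies.

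Assume that $\lambda_i(-u)=-1$ on $F_1$, and choose the sign of $f^d$ so that $f^d_i>0$. This choice does not affect $F_1$. The other case is symmetric, with $f^d_i<0$. Let $u\in F_d$. As $\mu_{i-1}(u)=1$, we have $a_i(u)=0$, that is, $x_i\leq1$. Replacing $x_i$ by $1$ keeps $a_i(\pm u)=0$, and the $i$-completion of the resulting point is in $F_{d-1}$. By maximality, $x_i=1$. Together with Lemma~\ref{lem:faces}.a and \ref{lem:faces}.c, this shows that $\pi(E)$ blocks $u$. Hence $F_d\cap C=\emptyset$.

(c). By (a), a functional which attains its supremum on $B$ vanishes at $e_l$ for all large $l$. By (b) and (F1), every element of $c_{00}$ attains its supremum on $B$. Finally, $y^1$ does not occur in \eqref{eq:Theta}, so $\frac\delta2B_{\ell_2}$ is a summand of $B$. Thus $h_B$ is the sum of a seminorm and $\frac\delta2\|\cdot\|_2$, and it is strictly convex.
\end{proof}

\subsection{Prescribing the subspaces of norm-attaining functionals}

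The second convex set eliminates all spaces of norm-attaining functionals of dimension at least two, except for those inside the members of a given countable family. When a subspace $Z$ is identified with $c_0$, we write $B_Z$ for the unit ball of its supremum norm.

\begin{proposition}\label{prop:B}
Let $X$ be a Banach space, let $Z\subset X$ be a closed subspace isomorphic to $c_0$, with basis $(e_l)$, and let $J\colon\ell_2\to X$ be a bounded operator with dense range. Let $(N_j)_{j\geq1}$ be finite-dimensional subspaces of $X^*$ whose elements restrict to finitely supported functionals on $Z$. Then there is a closed convex symmetric set $D$ with $B_Z\subset D\subset B_Z+2J(B_{\ell_2})$ such that:
\begin{itemize}
\item[(a)] $T_E(D)$ is closed whenever $E$ is a subspace of some $N_j$;
\item[(b)] if $2\leq\dim E<\infty$ and $E\cap\NA(D)$ has non-empty interior in $E$, then $E\subset N_j$ for some $j$;
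\item[(c)] $h_D$ is a strictly convex norm.
\end{itemize}
\end{proposition}

\begin{proof}
Note that $J^*$ is injective. Let $P_j$ be the orthogonal projection of $\ell_2$ with kernel $J^*N_j$, and let $(r_l)$ be a sequence in $\N$ taking each value infinitely often. For $\xi\in\ell_2\setminus\{0\}$, put
$$
\varphi_l(\xi)=c_l\,\frac{\xi_{r_l}^3\prod_{j\leq l}\|P_j\xi\|_2^2}{\|\xi\|_2^{2l+2}},
$$
and put $\varphi_l(0)=0$. The function $\varphi_l$ is odd, continuous and homogeneous of degree one. It is smooth away from zero, and its second derivative is bounded on the unit sphere.

We choose $0<c_l\leq2^{-l-1}$ so small that both functions $2^{-l-1}\|\cdot\|_2\pm\varphi_l$ are convex. This is possible for the following reason. At a unit vector $\xi$, the second derivatives of $\varphi_l$ and of the norm both have $\xi$ in their kernel, by homogeneity. On the orthogonal complement of $\xi$, the second derivative of the norm is the identity.

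For $z\in B_Z$, the function
$$
q_z(\xi)=\|\xi\|_2-\sum_l z_l\varphi_l(\xi)
=\tfrac12\|\xi\|_2+\sum_l\bigl(2^{-l-1}\|\xi\|_2-z_l\varphi_l(\xi)\bigr)
$$
is sublinear, and $0\leq q_z\leq2\|\cdot\|_2$. So it is the support function of the weakly compact convex set
$$
M_z=\{v\in\ell_2\colon\langle v,\xi\rangle\leq q_z(\xi)\text{ for all }\xi\},
$$
which satisfies $0\in M_z\subset2B_{\ell_2}$. The set $M=\{(z,v)\colon z\in B_Z,\ v\in M_z\}$ is defined inside $B_Z\times\ell_2$ by continuous linear inequalities, so it is convex and weakly closed. It is symmetric because the $\varphi_l$ are odd. Define
$$
D=\{z+Jv\colon(z,v)\in M\}.
$$
If $z_s+Jv_s$ converges, then $(v_s)$, and hence $(z_s)$, converges weakly along a subsequence. So $D$ is closed. For $f\in X^*$ and $z\in B_Z$,
\begin{equation}\label{eq:support}
\max_{v\in M_z}f(z+Jv)=\|J^*f\|_2+\sum_l z_l\bigl(f(e_l)-\varphi_l(J^*f)\bigr).
\end{equation}
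The second formula for $q_z$ shows that $h_D-\frac12\|J^*\cdot\|_2$ is a seminorm, which gives (c).

(a). Let $E\subset N_j$. There is $N\geq j$ such that $f(e_l)=\varphi_l(J^*f)=0$ for all $f\in E$ and $l>N$. By \eqref{eq:support}, the compact convex set $T_E(z+JM_z)$ depends only on $z_1,\dots,z_N$. Therefore $T_E(D)$ is the image of the weakly compact set $\{(z,v)\in M\colon z_l=0\text{ for }l>N\}$.

(b). Suppose that $f$ attains its supremum on $D$ at $z+Jv$, with $(z,v)\in M$. Then $z$ maximizes \eqref{eq:support} over $B_Z$. Since $\NA(c_0)=c_{00}$, we get
\begin{equation}\label{eq:rigid}
f(e_l)=\varphi_l(J^*f)\qquad\text{for all large }l.
\end{equation}

Let $E$ be as in (b), and assume that it is contained in no $N_j$. By Baire's theorem, some interior point of $E\cap\NA(D)$ lies outside all the $N_j$. Take a plane $E_0\subset E$ through this point. Parametrize the circle $\{f\in E_0\colon\|J^*f\|_2=1\}$ as $f_t=f\cos t+g\sin t$. Uncountably many $f_t$ belong to $\NA(D)$. So there is $l_0$ such that, for infinitely many $t\in[0,2\pi)$, the functional $f_t$ satisfies the equality in \eqref{eq:rigid} for all $l\geq l_0$.

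Choose $l\geq l_0$ such that $t\mapsto(J^*f_t)_{r_l}$ is not identically zero. The functions $f_t(e_l)$ and $\varphi_l(J^*f_t)$ are trigonometric polynomials in $t$ which agree at infinitely many points of $[0,2\pi)$, so they coincide. The second one is a product of non-zero trigonometric polynomials, because $E_0\not\subset N_j$ for every $j$. It has a zero of order at least three, coming from the factor $(J^*f_t)_{r_l}^3$. But the first one has the form $\alpha\cos t+\beta\sin t$, and a non-zero function of this form has only simple zeros. This is a contradiction.
\end{proof}

We can now put the two pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\F$ be the family of sets with at most $n$ elements, and let $\delta=\varepsilon/4$.

If $m=\infty$, we take as unit ball the set $B$ of Proposition~\ref{prop:A}. Item (d) follows from that proposition and (F1). It implies (a) and (b), since $c_{00}$ is dense in $\ell_1$.

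Let $m<\infty$. Write $c_0=W\oplus_\infty Z$, splitting the coordinates into odd and even ones. Let $B_0\subset W$ be given by Proposition~\ref{prop:A}. Let $(N_j)$ enumerate the $m$-dimensional subspaces of $c_{00}$ which are spanned by rational vectors and on which restriction to $W$ is injective. This is a dense family. Take $J\colon\ell_2\to c_0$ with dense range and $\|J\|\leq\varepsilon/4$, and let $D$ be given by Proposition~\ref{prop:B}.

By Lemma~\ref{lem:sum}, the set $B=B_0+D$ is closed, and $B_{c_0}\subset B\subset(1+\varepsilon)B_{c_0}$. We take it as the unit ball of $X$.

Let $E\subset N_j$. Then $T_E(D)$ is closed. The set $T_E(B_0)$ is closed if and only if the restriction of $E$ to $W$ has dimension at most $n$, that is, if and only if $\dim E\leq n$. By Lemma~\ref{lem:sum},
$$
T_E(B)\text{ is closed}\iff\dim E\leq n\qquad(E\subset N_j).
$$
By (F1), this gives (a), and also $N_j\subset\NA(X)$ for all $j$.

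Conversely, let $E\subset\NA(X)$ have finite dimension at least two. As $\NA(X)\subset\NA(D)$, Proposition~\ref{prop:B}.b shows that $E\subset N_j$ for some $j$. This completes the proof of (c). Applied to the annihilator of a proximinal subspace, together with the displayed equivalence, it gives (b).

For every $m$, the dual norm $h_B$ is strictly convex, by item (c) of the two propositions. Let $b$ be a point of an open slice of $B$ and let $0<\eta<1$. By Proposition~\ref{prop:A}.a, we have $b\pm\eta e_l\in B$ for infinitely many $l$. These two points are in the slice when $l$ is large, and their distance is at least $2\eta/(1+\varepsilon)$.
\end{proof}

\section{Strong proximinality}\label{sec:strong}

We now prescribe the three numbers simultaneously, and on a larger class of spaces.

\begin{theorem}\label{thm:triple}
Let $X$ be a separable Banach space containing an isomorphic copy of $c_0$. Let $0\leq k\leq n\leq m\leq\infty$ with $n\geq1$. Then $X$ has an equivalent norm for which
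$$
\spr(X)=k,\qquad\pr(X)=n,\qquad\na(X)=m.
$$
\end{theorem}

A continuous convex function $h$ on $X^*$ is \emph{strongly subdifferentiable} at $f$ if the quotients $(h(f+tg)-h(f))/t$ converge uniformly for $g\in B_{X^*}$ as $t\to0^+$. These quotients decrease as $t$ decreases. Hence, if a sum of such functions is strongly subdifferentiable at $f$, so is each summand. We need the following consequence of \cite{GI-strong}, recorded in \cite[Lemma~2.4.d]{Martin}.
\begin{itemize}
\item[(F3)] If $Y$ is strongly proximinal and of finite codimension, the dual norm is strongly subdifferentiable at every non-zero element of $Y^\perp$.
\end{itemize}
The next lemma follows the method of \cite[Section~3]{Martin}: a function which is both G\^ateaux smooth and rough is not strongly subdifferentiable.

\begin{lemma}\label{lem:H}
Let $Z'$ be a complemented copy of $c_0$ in $X$, and let $J\colon\ell_2\to X$ be bounded with dense range. There is a closed convex symmetric set $H$, with $B_{Z'}\subset H\subset B_{Z'}+2J(B_{\ell_2})$, such that $h_H$ is strongly subdifferentiable at no non-zero point, and $T_E(H)$ is closed for every finite-dimensional $E\subset(Z')^\perp$.
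\end{lemma}

\begin{proof}
The function $\rho(z)=2-\sum_l2^{-l}z_l^2$ on $B_{\ell_\infty}$ is even, strictly concave and coordinatewise continuous, with values in $[1,2]$. Put
$$
H=\{z+Jv\colon z\in B_{Z'},\ \|v\|_2\leq\rho(z)\}.
$$
This set is convex and symmetric, and it is closed by the argument used for $D$. For $E\subset(Z')^\perp$, the set $T_E(H)=T_E(2JB_{\ell_2})$ is compact.

Let $(e_l)$ be the basis of $Z'$ and let $f\neq0$. Then $h_H(f)$ is the maximum of
$$
\sum_l z_lf(e_l)+\rho(z)\langle w,J^*f\rangle
$$
over the coordinatewise compact set of pairs $(z,w)\in B_{\ell_\infty}\times B_{\ell_2}$. Since $J^*f\neq0$ and $\rho$ is strictly concave, the maximizer is unique. Hence $h_H$ is G\^ateaux differentiable at $f$.

Let $g_l\in X^*$ be the coordinate functionals of $Z'$, extended by zero on a complement. They form a bounded weak-star null sequence. Take a point $z+\rho(z)Jw$ of $H$, with $z$ finitely supported and $w\in B_{\ell_2}$, and replace $z$ by $z\pm e_l$ for large $l$. Evaluating $f\pm tg_l$ at the new point, and then taking the supremum over $z$ and $w$, gives
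$$
\liminf_{l\to\infty}h_H(f\pm tg_l)\geq h_H(f)+t\qquad(t>0).
$$
So $h_H$ is not Fr\'echet differentiable at $f$. Being G\^ateaux differentiable there, it is not strongly subdifferentiable at $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
By Sobczyk's theorem, $X=c_0\oplus V$ for some closed subspace $V$. If $k=\infty$, we use the norm of $c_0\oplus_\infty V$. This space has $\ell_\infty$-summands of every finite codimension, and they are strongly proximinal \cite[Lemma~2.4.b]{Martin}. From now on, $k<\infty$.

\emph{The case $k=0$.} Write $X=W\oplus Z\oplus Z'\oplus V$, where $W$, $Z$ and $Z'$ are copies of $c_0$. Fix $J\colon\ell_2\to X$ with dense range. Let $w_i^*\in X^*$ be the coordinate functionals of $W$, extended by zero on the other summands. Let $N_j$ be the span of the $w_i^*$ with $i\leq\min\{j,m\}$.

Let $B_0\subset W$ be given by Proposition~\ref{prop:A} for the family of finite sets with at most $n$ elements. Let $D$ and $H$ be given by Proposition~\ref{prop:B} and Lemma~\ref{lem:H}. By Lemma~\ref{lem:sum},
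$$
B=B_0+D+H+B_V
$$
is the closed unit ball of an equivalent norm, and it has the following two properties.
\begin{itemize}
\item[(i)] For $E\subset N_j$, the set $T_E(B)$ is closed if and only if $\dim E\leq n$. In particular, $N_j\subset\NA(B)$.
\item[(ii)] If $2\leq\dim E<\infty$ and $E\cap\NA(B)$ has non-empty interior in $E$, then $E\subset N_j$ for some $j$.
\end{itemize}
Hence $\pr(X)=n$ and $\na(X)=m$. The dual norm $h_B$ has $h_H$ as a summand, so it is strongly subdifferentiable at no non-zero point. By (F3), $\spr(X)=0$.

\emph{The case $k\geq1$.} Keep the set $B$ just constructed. Choose a $k$-dimensional subspace $U\subset Z$, so that $N_j\subset U^\perp$ for all $j$. Choose a bounded projection $\Pi$ from $X$ onto $U$, and a compact convex symmetric set $A\subset U$ with $\Pi(B)\subset\frac12A$. We give $X$ the norm whose unit ball is the closed set
$$
B'=\conv(B\cup A).
$$
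Its dual norm is $\max\{h_B,h_A\}$.

We first show that $Y=\ker\Pi$ is strongly proximinal. Since $\Pi(B')=A\subset B'$, we have $\|\Pi\|=1$. So $y_0=x-\Pi x$ is a nearest point of $x$ in $Y$, and $\dist(x,Y)=\|\Pi x\|$. By homogeneity, assume that $\|\Pi x\|=1$. Let $y\in Y$ satisfy $\|x-y\|\leq1+\eta$, and write
$$
x-y=(1+\eta)\bigl(tb+(1-t)a\bigr),\qquad b\in B,\ a\in A,\ 0\leq t\leq1.
$$
Applying $\Pi$ gives $1\leq(1+\eta)(1-t/2)$, so $(1+\eta)t\leq2\eta$. Applying $\mathrm{Id}-\Pi$ gives $y_0-y=(1+\eta)t(b-\Pi b)$, so $\|y-y_0\|\leq3\eta$. Thus $\spr(X)\geq k$.

For $E\subset N_j$ we have $T_E(B')=T_E(B)$. So (i) holds for $B'$, and we get $\pr(X)\geq n$ and $\na(X)\geq m$.

For the upper bounds, let $E\subset X^*$ have finite dimension greater than $k$, and pick a non-zero $f_0\in E\cap U^\perp$. In a neighbourhood of $f_0$ we have $h_B>h_A$. There the dual norm equals $h_B$, and a functional belongs to $\NA(B')$ if and only if it belongs to $\NA(B)$. In particular, the dual norm is not strongly subdifferentiable at $f_0$, and (F3) gives $\spr(X)\leq k$.

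If moreover $E\subset\NA(B')$, then $E\subset N_j$ for some $j$, by (ii). So $\dim E\leq m$, and $\dim E\leq n$ if $T_E(B')$ is closed. As $k\leq n\leq m$, we conclude that $\pr(X)=n$ and $\na(X)=m$.
\end{proof}

\begin{remark}
Taking $k=n$ answers Problems~3.4 and~3.6 of \cite{Martin} in the affirmative. For $k=n=m=1$, one may also apply the convex hull argument above to the space of \cite{Martin-trivial}.
\end{remark}

\section{An infinite version and final comments}\label{sec:final}

Other choices of $\F$ in Proposition~\ref{prop:A} give behaviour which the number $\pr(X)$ does not detect.

\begin{example}
{\slshape There is a renorming $X$ of $c_0$ with $\NA(X)=c_{00}$ which has proximinal subspaces of every finite codimension, but no infinite strictly decreasing sequence of finite-codimensional proximinal subspaces.}

Take for $\F$ the Schreier family, consisting of the empty set and the finite sets $I$ with $|I|\leq\min I$. It has members of every finite size, so $\pr(X)=\infty$. Suppose that $\{0\}\neq E_1\subset E_2\subset\cdots$ are annihilators of finite-codimensional proximinal subspaces. Then $\pi(E_1)\subset\pi(E_j)\in\F$, so $\dim E_j\leq\min\pi(E_1)$ for all $j$.
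\end{example}

\begin{remark}
The spaces of \cite[Theorem~2.1]{Martin} can be taken strictly convex and with smooth dual. Ours do not have these properties. For $n<m$ the second one is impossible. Indeed, if $X^*$ is smooth, then all finite-dimensional quotients of $X$ are strictly convex, and $\pr(X)=\na(X)$ by \cite[Lemma~3.1]{Rmoutil}.
\end{remark}

Theorem~\ref{thm:triple} gives the full range of values, but we have not characterized the spaces on which all of them occur. Our proof uses separability, whereas the case $n=m<\infty$, with no condition on $\spr(X)$, is known for every subspace of $\ell_\infty$ containing $c_0$ \cite[Remark~2.5]{Martin}.

\begin{problem}
Does $\ell_\infty$ have an equivalent norm with $\pr(X)=1$ and $\na(X)=\infty$?
\end{problem}

\end{document}
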